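# Exact entanglement bounds for cluster states from generator measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the least relative entropy of entanglement compatible with the measured stabilizer generators of a graph state. The solution covers arbitrary outcomes on every tree and every even ring, and uniform outcomes on cluster states of even size in any dimension. For every graph we strictly improve the known lower bound. We also find the least global robustness of uniform chains of even length in closed form, and apply the results to published four- and six-qubit photonic data.

*Keywords*: graph states, entanglement measures, incomplete tomography

## 1. Introduction

Cluster states [1] and other graph states [2] are now prepared on far more qubits than tomography can handle. Their $n$ stabilizer generators remain easy to measure, and the entanglement certified by such data is that of the least entangled state reproducing them [3, 4]. The corresponding problem for the fidelity has been solved exactly [5, 6]. For the global robustness, closed formulae for up to four qubits were given in Ref. [5]. At general size, Wunderlich, Virmani and Plenio [7] bounded the robustness and the relative entropy of entanglement, and Wunderlich, Vallone, Mataloni and Plenio [8] used these bounds to study how certified entanglement scales in a photonic experiment.

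Two difficulties were noted in Ref. [7]. The upper and lower bounds on the relative entropy drift apart as $n$ grows, and the robustness bound vanishes for large noisy systems. To our knowledge neither has been removed, and the same entropic estimate is still in use [9]. Exact results are available for pure graph states and special mixtures [10, 11], and for the separability threshold of thermal trees [12].

In this paper we solve the minimization of the relative entropy for all data on trees and even rings, including all linear cluster and GHZ states. We then improve the lower bound for arbitrary graphs and show that the new bound is exact for uniform data on lattices. For the robustness we show that the true minimum grows exponentially with $n$ where the earlier bound is zero. Finally, we obtain the exact minima for the data of Ref. [8].

## 2. Set-Up

Let $G$ be a graph on a set $V$ of $n$ qubits, with generators $g_i=X_i\prod_{j\in\mathcal N_i}Z_j$. The graph basis is defined by $g_i|k\rangle=(-1)^{k_i}|k\rangle$ for $k\in\{0,1\}^V$. The state $|k\rangle$ results from applying a CZ gate along every edge to a product of $X$ eigenstates with eigenvalues $(-1)^{k_i}$.

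We call $k$ the syndrome, put $P_\rho(k)=\langle k|\rho|k\rangle$, and write $\langle h\rangle_\rho=\sum_kP_\rho(k)h(k)$. The outcomes $a_i=\mathrm{tr}(\rho g_i)$ fix the error rates
$$q_i=\langle k_i\rangle_\rho=(1-a_i)/2 .$$
Since $Z_i$ reverses the sign of $a_i$ alone, we assume $q_i\le1/2$.

Logarithms are to base two, $H$ is the binary entropy, and $x_+=\max\{x,0\}$. "Separable" means fully separable unless a cut is named.

### 2.1. Vertex covers

A vertex cover is a set $C\subseteq V$ meeting every edge. The state
$$\sigma_C=2^{-n}\prod_{i\notin C}(1+g_i) \tag{1}$$
is separable [10, 11], because it is diagonal in the product basis given by $Z$ on $C$ and $X$ elsewhere. Its syndrome is uniformly random on $C$ and zero outside $C$.

Let $\mathcal C_G$ be the convex hull of the indicator vectors of the covers. For a two-colourable graph it is well known that
$$\mathcal C_G=\{y\in[0,1]^V:\ y_i+y_j\ge1\text{ for every edge }ij\}. \tag{2}$$
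To decompose such a $y$, draw $\theta$ uniformly from $(0,1)$. The vertices of the first colour with $y_i\ge\theta$ and those of the second with $y_j>1-\theta$ form a cover, which contains each vertex $i$ with probability $y_i$.

### 2.2. Syndromes of separable states

We need three elementary facts.

*Restriction.* If $\sigma$ is separable and $T\subseteq V$, the marginal of $P_\sigma$ on $T$ is the syndrome distribution of a separable state for the induced graph $G[T]$. Indeed, measure $Z$ on all qubits outside $T$. This commutes with each $g_i$, $i\in T$, and turns it into the generator of $G[T]$ up to a known sign, which is corrected by $Z_i$. The procedure also preserves separability across a cut.

*Bridges.* Put $b_{ij}=\max\{k_i,k_j\}$. If the edge $ij$ lies on no cycle, then
$$\langle(2b_{ij}-1)\,h\rangle_\sigma\ge0 \tag{3}$$
for every separable $\sigma$ and every function $h\ge0$ of the other syndrome bits.

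To see this, choose a cut crossed only by $ij$. All other CZ gates are local for this cut and can be undone, as in Refs. [2, 13]. Fixing the other syndrome bits then amounts to projecting the other qubits onto $X$ eigenstates. This leaves an unnormalized separable state of $i$ and $j$. The event $b_{ij}=0$ corresponds to a maximally entangled state, which carries at most half of its weight.

*Cuts.* For a cut $S\,|\,V\setminus S$, let $\Omega$ be the block of the adjacency matrix with rows in $S$ and columns outside $S$. Its rank $r$ over $\mathbb F_2$ is the cut rank, and the graph state has $2^r$ equal Schmidt coefficients [2].

Call $T\subseteq V$ *regular* if the submatrix $\Omega_T$ with rows $T\cap S$ and columns $T\setminus S$ is square and invertible. The empty set counts as regular, and the largest regular sets have $2r$ elements. Restricting to $G[T]$ and bounding the overlap by the largest squared Schmidt coefficient gives
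$$P_\sigma(k_i=0\text{ for all }i\in T)\le2^{-|T|/2} \tag{4}$$
for regular $T$ and every $\sigma$ separable across the cut.

## 3. Results

### 3.1. Quantitative entanglement verification

The relative entropy of entanglement [14] and the global robustness [15] are
$$E_R(\rho)=\min_{\sigma\in Sep}D(\rho\|\sigma),\qquad 1+R_G(\rho)=\min\{\lambda:\rho\le\lambda\sigma,\ \sigma\in Sep\},$$
where $D(\rho\|\sigma)=\mathrm{tr}[\rho(\log\rho-\log\sigma)]$. Operator monotonicity of the logarithm gives $E_R\le\log(1+R_G)$.

We seek the minima $E_{R_{min}}$ and $R_{G_{min}}$ over all states with error rates $q_i$. It suffices to require $\langle k_i\rangle_\rho\le q_i$, since local dephasing raises any error rate continuously to $1/2$ and increases neither measure.

The bounds of Refs. [7, 8] read
$$E_{R_{min}}\ge r-\sum_iH(q_i),\qquad 1+R_{G_{min}}\ge2^r\Big(1-\sum_iq_i\Big). \tag{5}$$
They are stated there with the size of the smaller colour class in place of $r$. The two numbers agree for linear clusters, but in general a cut rank is needed.

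Our results are expressed through the convex functions
$$\phi(x)=\begin{cases}1-H(x),&0\le x\le 1/2,\\0,&x\ge1/2,\end{cases}\qquad f(y)=\sum_iy_i\,\phi(q_i/y_i),$$
where a term with $y_i=0$ is zero.

*Upper bound.* For every graph,
$$E_{R_{min}}\le\min_{y\in\mathcal C_G}f(y). \tag{6}$$
Write $y$ as a mixture of covers $C$ with weights $\mu_C>0$. Let $\rho_C$ be the graph state with independent $Z$ errors of probability $x_i=\min\{q_i/y_i,1/2\}$ on the qubits of $C$. Then $D(\rho_C\|\sigma_C)=\sum_{i\in C}\phi(x_i)$. The state $\sum_C\mu_C\rho_C$ has error rates $y_ix_i\le q_i$, and by convexity its entanglement is at most $f(y)$. The upper bound of Ref. [7] is the case of a single cover, namely one colour class.

*Lower bounds.* We use a Legendre transform, following the general approach of Ref. [4]. For $t\ge0$ put
$$w(t)=1-\log(1+2^{-t}),$$
which is concave and increasing. Solving $w'(t)=q/y$ when $0<q/y<1/2$, and inspecting the endpoints otherwise, gives
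$$y\,\phi(q/y)=\sup_{t\ge0}\,[\,y\,w(t)-tq\,]. \tag{7}$$
For $t\in[0,\infty)^V$, data processing and the Gibbs variational inequality yield
$$D(\rho\|\sigma)\ge D(P_\rho\|P_\sigma)\ge-t\cdot q-\log\langle2^{-t\cdot k}\rangle_\sigma. \tag{8}$$

Write $w_i=w(t_i)$. Suppose that a compact convex set $Y\subseteq[0,1]^V$ satisfies
$$\langle2^{-t\cdot k}\rangle_\sigma\le2^{-\min_{y\in Y}y\cdot w}\qquad\text{for all }t\text{ and all separable }\sigma. \tag{9}$$
Then
$$E_{R_{min}}\ge\sup_t\min_{y\in Y}\,[\,y\cdot w-t\cdot q\,]=\min_{y\in Y}f(y). \tag{10}$$
The equality follows from (7) and the minimax theorem [16], since the bracket is continuous, linear in $y$ and concave in $t$. The main task is therefore to prove (9).

### 3.2. Trees and rings

**Result 1.** *Let $G$ be a forest or a ring of even length. For arbitrary measurement outcomes,*
$$E_{R_{min}}=\min\Big\{\sum_iy_i\,\phi(q_i/y_i):\ y\in[0,1]^V,\ y_i+y_j\ge1\text{ for every edge }ij\Big\}. \tag{11}$$

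This is a convex program in $n$ variables, and Section 3.1 turns its solution into a least entangled state. For a single edge it reduces to the Bell-diagonal value $\phi(q_1+q_2)$ [14].

*Proof for forests.* Let $\tau_G(w)$ be the least value of $\sum_{i\in C}w_i$ over all covers. By (2), (6) and (10), it suffices to show that
$$\langle2^{-t\cdot k}\rangle_\sigma\le2^{-\tau_G(w)} \tag{12}$$
for separable $\sigma$. We use induction on $n$. Without edges, $\tau_G=0$ and (12) is trivial.

Otherwise take a leaf $\ell$ with neighbour $v$, and set
$$s=2^{-\min\{t_\ell,t_v\}},\qquad u=2^{-t_v}\le s,\qquad\delta=\min\{w_\ell,w_v\}=-\log\tfrac{1+s}2 .$$
Define $t'$ on $V\setminus\{\ell\}$ by changing only the entry at $v$:
$$2^{-t'_v}=\frac{1-s+2u}{1+s}\in(0,1].$$
Then $(1+2^{-t'_v})/2=(1+u)/(1+s)$, so the new weight is $w'_v=w_v-\delta$.

Consider two functions of $(k_\ell,k_v)$, with values listed in the order $00,10,01,11$:
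$$N=(1,\ s,\ u,\ u),\qquad N'=2^{-\delta-t'_vk_v}=\Big(\tfrac{1+s}2,\ \tfrac{1+s}2,\ u+\tfrac{1-s}2,\ u+\tfrac{1-s}2\Big).$$
They satisfy
$$2^{-t_\ell k_\ell-t_vk_v}\le N=N'-\tfrac{1-s}2\,(2b_{\ell v}-1). \tag{13}$$
Multiply by the remaining factors of $2^{-t\cdot k}$ and average. By (3) the last term can be dropped. What remains does not involve $k_\ell$, so restriction and the induction hypothesis give
$$\langle2^{-t\cdot k}\rangle_\sigma\le2^{-\delta}\langle2^{-t'\cdot k}\rangle_\sigma\le2^{-\delta-\tau_{G-\ell}(w')}.$$

It remains to check that
$$\tau_G(w)\le\delta+\tau_{G-\ell}(w'). \tag{14}$$
Take an optimal cover of $G-\ell$ for the weights $w'$. If it contains $v$, it covers $G$, and its weight increases by $\delta$ on returning to $w$. If it does not, add the lighter of $\ell$ and $v$, again at cost $\delta$. This proves (12).

*Proof for even rings.* By (2) and linear programming duality, $\tau_G(w)$ is the maximum of $\sum_ez_e$ over edge weights $z_e\ge0$ with $\sum_{e\ni i}z_e\le w_i$. Adding $+\epsilon$ and $-\epsilon$ alternately around an even ring changes none of these sums. Hence some optimal $z$ vanishes on an edge. Number the ring so that this edge joins $n$ to $1$. Then $\tau_G(w)\le\tau_{G'}(w)$, where $G'$ is the chain $1,\dots,n$.

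The ring has no bridge, so we remove both ends of $G'$ at once. The cut separating $\{1,n\}$ from the rest is crossed only by the disjoint edges $(1,2)$ and $(n,n-1)$. Undo all other CZ gates and fix all other syndrome bits, as in the proof of (3). This leaves an unnormalized four-qubit state $\omega$ whose partial transpose on $\{1,n\}$ satisfies $\omega^\Gamma\ge0$.

On each of the two edges, regard $N$ and $N'$ as operators diagonal in the two-qubit graph basis, with projectors
$$\Phi_{k_\ell k_v}=\tfrac14\big[1+(-1)^{k_\ell}XZ+(-1)^{k_v}ZX+(-1)^{k_\ell+k_v}YY\big].$$
Partial transposition reverses only the sign of $YY$. Thus $N'^{\,\Gamma}=N'$ and $(1-2\Phi_{00})^\Gamma=2\Phi_{11}$, and (13) gives
$$N^\Gamma=N'-(1-s)\Phi_{11}.$$
The only eigenvalue differing from that of $N'$ is $u-(1-s)/2$. Every eigenvalue of $N^\Gamma$ is therefore bounded in modulus by the corresponding eigenvalue of $N'$. Such a bound survives tensor products, a device familiar from Rains's work on additivity [17]. Labelling the two edges by 1 and 2, we obtain
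$$\mathrm{tr}[\omega\,N_1\otimes N_2]=\mathrm{tr}[\omega^\Gamma N_1^\Gamma\otimes N_2^\Gamma]\le\mathrm{tr}[\omega^\Gamma N_1'\otimes N_2']=\mathrm{tr}[\omega\,N_1'\otimes N_2'].$$

Summing over the other bits with their weights gives $\langle2^{-t\cdot k}\rangle_\sigma\le2^{-\delta_1-\delta_2}\langle2^{-t'\cdot k}\rangle_\sigma$, where $t'$ lives on the induced chain $2,\dots,n-1$. Apply (12) to this chain, and (14) at both ends of $G'$. The right side is then at most $2^{-\tau_{G'}(w)}\le2^{-\tau_G(w)}$. ∎

Equation (11) does not extend to all two-colourable graphs. Join each of the qubits $1,2$ to each of $3,4,5$, and take $q_1=q_2=0$ and $q_3=q_4=q_5=q$. Averaging $|+\rangle^{\otimes5}$ over the stabilizer gives a separable state that is uniform on the four syndromes with $k_1=k_2$ and $k_3=k_4=k_5$. A mixture of the syndromes $00000$ and $00111$ then shows that $E_{R_{min}}\le2-H(q)$. However, $w(2)>2/3$, so (7) and the six edge constraints give
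$$f(y)\ge y_1+y_2+\tfrac23(y_3+y_4+y_5)-6q\ge2-6q .$$
This exceeds $2-H(q)$ for $0<q\le1/64$.

### 3.3. Arbitrary graphs

A lower bound of the same form holds for every graph if the polytope is changed.

**Result 2.** *Let $G$ be any graph with a cut of rank $r\ge1$, and let $U$ be a regular set of $2r$ qubits. For arbitrary measurement outcomes,*
$$E_{R_{min}}\ge\min\Big\{\sum_{i\in U}y_i\,\phi(q_i/y_i):\ y\in[0,1]^U,\ \sum_{i\in U}y_i=r\Big\}\ge r\,\phi\Big(\frac1r\sum_{i\in U}q_i\Big). \tag{15}$$
*The same holds for the bipartite relative entropy across the cut. The middle expression is at least $r-\sum_{i\in U}H(q_i)$, and strictly larger if all $q_i>0$.*

*Proof.* For a set $W$ of even size, let $L(W)$ be the sum of its $|W|/2$ smallest weights $w_i$. Let $\chi_T$ be the indicator that $k$ vanishes on $T$. We claim that for regular sets $T\subseteq T'$, with $W=T'\setminus T$,
$$\Big\langle\chi_T\prod_{i\in W}2^{-t_ik_i}\Big\rangle_\sigma\le2^{-|T|/2-L(W)} \tag{16}$$
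whenever $\sigma$ is separable across the cut. We use induction on $|W|$. For empty $W$ this is (4).

Otherwise let $K$ be the Schur complement of $\Omega_T$ in $\Omega_{T'}$. For $W_0\subseteq W$, the set $T\cup W_0$ is regular exactly when $K_{W_0}$ is square and invertible. Since $\det K=1$, expansion along a row $i$ yields a column $j$ for which both $K_{ij}$ and its complementary minor equal one. Hence $T\cup\{i,j\}$ and $T'\setminus\{i,j\}$ are both regular.

With $s=2^{-\min\{t_i,t_j\}}$ we have
$$2^{-t_ik_i-t_jk_j}\le s+(1-s)\chi_{\{i,j\}}. \tag{17}$$
Insert this into (16). The two resulting terms belong to the pairs $(T,\,T'\setminus\{i,j\})$ and $(T\cup\{i,j\},\,T')$, both with difference $W'=W\setminus\{i,j\}$. By induction their sum is at most
$$\Big(s+\frac{1-s}2\Big)2^{-|T|/2-L(W')}=2^{-|T|/2-\min\{w_i,w_j\}-L(W')}.$$
The quantity $\min\{w_i,w_j\}+L(W')$ is the weight of $|W|/2$ distinct elements of $W$, so it is at least $L(W)$. This proves (16).

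Taking $T=\emptyset$ and $T'=U$ gives (9) for the polytope in (15), with $y=0$ outside $U$. The first inequality now follows from (10). The second follows from Jensen's inequality and the monotonicity of $\phi$.

Finally, $[1-\phi(x)]/x$ is strictly decreasing. Hence $y\,\phi(q/y)\ge y-H(q)$ for $0\le y\le1$, strictly if $y<1$ and $q>0$. Since the $2r$ numbers $y_i$ sum to $r$, some $y_i$ is below one. ∎

Unlike the entropic bound in (5), which also bounds the distillable entanglement [9], Result 2 is not a statement about distillation.

### 3.4. Lattices

For lattices there is a simple bound that follows the local error rates. Given a matching $M$, put $Q_e=q_i+q_j$ for $e=ij\in M$.

Call a perfect matching *compatible* with the data if some $y\in\mathcal C_G$ satisfies
$$y_i+y_j=1,\qquad q_i=y_iQ_e,\qquad q_j=y_jQ_e\qquad\text{for all }e=ij\in M .$$
On a two-colourable graph, every perfect matching is compatible with data that are constant on each colour class.

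**Result 3.** *Let $M$ be any matching of a planar two-colourable graph. Alternatively, let $G$ be a rectangular lattice of any dimension, with open boundaries and a side of even length, and let $M$ be the perfect matching along that side. Then*
$$E_{R_{min}}\ge\sum_{e\in M}\phi(Q_e), \tag{18}$$
*with equality if $M$ is perfect and compatible with the data.*

*Proof.* We first find a cut for which the endpoints of every subset of $M$ form a regular set.

In the rectangular lattice, number the layers along the even side from 1, and let $S$ consist of those congruent to $0$ or $1$ modulo $4$. The edges crossing this cut are exactly those of $M$.

In the planar case we use a theorem of Garlet Millani, Steiner and Wiederrecht [18]. It states that every perfect matching of a Pfaffian bipartite graph, in particular a planar one, splits into parts $M_1$ and $M_2$, each of which is the only perfect matching of the graph induced on its endpoints. Apply it to the graph induced on the endpoints of $M$. Let $S$ consist of the first-colour endpoints of $M_1$ and the second-colour endpoints of $M_2$.

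Among the endpoints of $M$, the crossing edges are then exactly those of the two induced graphs. Consequently every subset of $M$ is the only perfect matching of its endpoints by crossing edges. The corresponding determinant has exactly one nonzero term, as required.

Now set $t_i=t_j=t_e$ for $e=ij\in M$ and $t_i=0$ elsewhere, and put $s_e=2^{-t_e}$. Multiply the inequalities (17), expand, and apply (4) to each term. This gives
$$\langle2^{-t\cdot k}\rangle_\sigma\le\prod_{e\in M}\Big(s_e+\frac{1-s_e}2\Big)=2^{-\sum_ew(t_e)} .$$
Equations (8) and (7) yield (18). For a compatible perfect matching, $f(y)=\sum_e\phi(Q_e)$, so (6) gives equality. ∎

In particular, if $M$ is perfect and all error rates equal $q\le1/4$, then
$$E_{R_{min}}=\frac n2\,[1-H(2q)]. \tag{19}$$
By (15), and (6) with $y_i=1/2$, this formula holds for every two-colourable graph with a cut of rank $n/2$. It is also the exact minimum when only the average error rate $q$ is known.

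The earlier bounds placed this quantity between $\frac n2[1-2H(q)]$ and $\frac n2[1-H(q)]$. The lower one vanishes at $q\approx0.110$, whereas (19) is proportional to $n$ for every $q<1/4$. The value $1/4$ is the detection threshold of the two-generator witnesses of Tóth and Gühne [19]. For $n=100$ and $a_i=0.8$, the certified relative entropy rises from $3.1$ to $13.9$.

### 3.5. Global robustness

For a matching with $m$ edges, define
$$\Lambda=\min\Big\{2^m\max_bp(b):\ \sum_bp(b)\,b_e\le Q_e\text{ for all }e\in M\Big\}, \tag{20}$$
where $p$ ranges over probability distributions on $\{0,1\}^M$.

**Result 4.** *For every matching of a forest, $1+R_{G_{min}}\ge\Lambda$, with equality if the matching is perfect and compatible with the data. In particular, for a linear cluster of $n=2m$ qubits with all error rates equal to $q\le1/4$,*
$$1+R_{G_{min}}=\max_{1\le j\le m}\ \frac{2^m\,(j-nq)}{\sum_{l=0}^{j-1}(j-l)\binom ml}. \tag{21}$$

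*Proof.* The dual of the linear program (20) is
$$\Lambda=\max\Big\{c_0-c\cdot Q:\ c_0\in\mathbb R,\ c\ge0,\ 2^{-m}\sum_b(c_0-c\cdot b)_+\le1\Big\}. \tag{22}$$
Take an optimal $h(b)=(c_0-c\cdot b)_+$ and evaluate it at the bits $b_e=\max\{k_i,k_j\}$. For any $e\in M$,
$$h=\tfrac12\big(h|_{b_e=0}+h|_{b_e=1}\big)-\tfrac12\big(h|_{b_e=0}-h|_{b_e=1}\big)(2b_e-1).$$
Since $h$ is non-increasing, (3) shows that averaging $h$ over $b_e$ cannot decrease $\langle h\rangle_\sigma$. The averaged function is again non-increasing. Averaging over all edges in turn gives $\langle h\rangle_\sigma\le1$ for every separable $\sigma$. If $\rho\le\lambda\sigma$ reproduces the data, then $\langle b_e\rangle_\rho\le Q_e$, and so
$$\lambda\ge\langle h\rangle_\rho\ge c_0-c\cdot Q=\Lambda .$$

Conversely, let $M$ be perfect and compatible, and write the associated $y$ as a mixture of covers with weights $\mu_C>0$. Because $y_i+y_j=1$ on $M$, each of these covers contains exactly one endpoint of every edge of $M$. Let $\rho_C$ be the graph state with $Z$ errors on these $m$ endpoints, distributed according to an optimal $p$. Then $\rho_C\le\Lambda\sigma_C$. The mixture $\sum_C\mu_C\rho_C$ has error rates at most $y_iQ_e=q_i$ and is bounded by $\Lambda\sum_C\mu_C\sigma_C$. Hence $1+R_{G_{min}}\le\Lambda$. This half of the proof holds on any graph.

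For uniform data, symmetry and convexity allow equal coefficients $c_e$ in (22). If they vanish, the value is at most one. Otherwise put $\theta=c_0/c_e$. It remains to maximize
$$\frac{2^m(\theta-nq)}{\sum_l(\theta-l)_+\binom ml}$$
over $\theta>0$. Between consecutive integers this is a ratio of linear functions, hence monotone. It is non-decreasing on $(0,1]$, and non-increasing with limit one on $[m,\infty)$. This proves (21). ∎

The term $j=1$ of (21) is the earlier bound (5), which is trivial once $nq\ge1$. For $n=100$ and $a_i=0.96$, that bound certifies nothing, while the term $j=3$ gives $\log(1+R_{G_{min}})\ge50-\log1328\approx39.6$.

The growth rate is also determined on every graph for which we established (19). Such a graph has a perfect matching, since $\det\Omega\ne0$. Choosing $p$ uniform on the strings of weight $\lfloor nq\rfloor$ gives $\Lambda\le2^m/\binom m{\lfloor nq\rfloor}$. Together with Stirling's formula and $E_R\le\log(1+R_G)$, this yields
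$$\log(1+R_{G_{min}})=\frac n2\,[1-H(2q)]+O(\log n). \tag{23}$$

At weak noise the earlier bound is exact. Put $F=1-\sum_eQ_e$, and suppose that $Q_e\le F$ for all $e$. Assign probability $F$ to $b=0$ and $Q_e$ to the string with a single one at $e$. This choice in (20), and $c_0=c_e=2^m$ in (22), show that
$$\Lambda=2^mF. \tag{24}$$

### 3.6. Four- and six-qubit cluster states

We now evaluate these formulae on the generator outcomes tabulated in Ref. [8]. Uncertainties are propagated to first order and added linearly.

The four-qubit chain has error rates
$$q=(0.003,\ 0.0755,\ 0.0315,\ 0.0445),$$
so $Q=(0.0785,\ 0.0760)$. Its perfect matching is compatible, because on the remaining edge $y_2+y_3\approx0.96+0.41\ge1$. Therefore
$$E_{R_{min}}=2-H(0.0785)-H(0.0760)=1.215\pm0.016 .$$

The six-qubit chain runs in the order $4,1,2,5,6,3$, with error rates
$$q=(0.0015,\ 0.2035,\ 0.0605,\ 0.1045,\ 0.0845,\ 0.001),$$
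so $Q=(0.205,\ 0.165,\ 0.0855)$. On the two remaining edges the sums of $y$ are about $1.36$ and $1.62$, and the matching is again compatible. Therefore
$$E_{R_{min}}=3-H(0.205)-H(0.165)-H(0.0855)=1.201\pm0.034 .$$

Equation (24) applies to both data sets, with $F=0.8455$ and $F=0.5445$. It gives $R_{G_{min}}=2.382$ and $3.356$. Up to the rounding of $F$ these are the published lower bounds, which are thus optimal for these data.

## 4. Conclusion

We have reduced the least relative entropy of entanglement compatible with generator measurements to an explicit convex program on all trees and even rings. For uniform data on cluster states of even size it equals $\frac n2[1-H(2q)]$ in any dimension, and the same expression governs the exponential growth of the least robustness. On arbitrary graphs, Result 2 strictly strengthens the entropic bound.

Table 1 collects the values for the experiment of Ref. [8]. Its generators certify the same relative entropy for four and six qubits within the uncertainties. Most of the decrease shown by the earlier figures came from the looseness of the bound.

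Two cases remain open: the relative entropy on higher-dimensional lattices, and the robustness on trees, when no perfect matching is compatible with the data. For these we have given only bounds. On higher-dimensional lattices the robustness is fixed only up to the logarithmic term in (23).

**Table 1.** Entanglement certified by the generators alone.

| | $E_R$, bound of [8] | $E_R$, exact minimum | $R_G$, bound of [8] | $R_G$, exact minimum |
|---|---|---|---|---|
| 4 qubits | $1.120\pm0.021$ | $1.215\pm0.016$ | $2.38$ | $2.38$ |
| 6 qubits | $1.013\pm0.046$ | $1.201\pm0.034$ | $3.36$ | $3.36$ |
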